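Claude

*Autonomous unpublished manuscript*

*Short title: PRESCRIBED MAGNETIC EDDY DIFFUSIVITY*

# Dynamo effect in parity-invariant flow with arbitrarily prescribed magnetic eddy diffusivity

**Abstract.** It is proved that, for any molecular diffusivity, every tensor is the magnetic eddy diffusivity tensor of a steady, periodic, parity-invariant flow which is not a small-scale dynamo. In particular, the eddy diffusivity can be isotropic and take any negative value. The flows realising a given tensor can be chosen with finitely many Fourier harmonics. They are dense among all parity-invariant flows in $L^p$ for each $p<3$, and hence in the energy norm. The exponent 3 is sharp. It follows that a large-scale dynamo driven by negative eddy diffusivity occurs at arbitrarily small r.m.s. magnetic Reynolds number, and with positive probability in non-degenerate Gaussian ensembles. No computation is used.

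## 1. Introduction

A small-scale flow of conducting fluid can amplify a magnetic field of much larger scale. For the $\alpha$-effect this has long had a mathematical basis (Roberts, 1970; Vishik, 1986, 1987). Parity invariance removes the $\alpha$-effect, and the mean field then obeys a second-order equation. Kraichnan (1976) argued that fluctuations of helicity could make the diffusivity in this equation negative.

Lanotte *et al.* (1999) found numerically a three-dimensional steady flow with this property. Zheligovsky, Podvigina and Frisch (2001, hereafter ZPF) computed the eddy diffusivity of 200 random flows of unit r.m.s. velocity. At molecular diffusivity $\eta=0.1$ it was negative in some direction for 86% of one ensemble and 53% of another, and no small-scale dynamo was present. At $\eta=0.3$ they found no negative values.

The later evidence for parity-invariant flows is, to our knowledge, also numerical. It concerns flow IV of Roberts (1972) and Taylor–Green flows (Devlen *et al.*, 2013; Andrievsky *et al.*, 2015), flows of pointwise zero helicity (Rasskazov *et al.*, 2018), and Padé approximation of the tensor (Gama *et al.*, 2019). Andrievsky *et al.* (2019) obtained negative eddy diffusivity in certain directions for any $\eta$, but their mechanism needs a non-zero $\alpha$-tensor. The recent constructions of fast and turbulent dynamos (Coti Zelati *et al.*, 2026; Del Nin *et al.*, 2026) address a different question, that of growth as $\eta\to0$.

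Here we determine (i) which tensors can occur in the absence of a small-scale dynamo, and (ii) where the corresponding flows lie. All tensors occur, and each occurs arbitrarily close in energy to any parity-invariant flow.

Several ingredients are borrowed. The use of a spatially varying $\alpha$-effect of zero mean is Kraichnan's idea. Proctor (2015) observed that shrinking a dynamo makes its energy arbitrarily small, and the role of $L^3$ in lower bounds for dynamo action is known (Luo *et al.*, 2020). Our elementary dynamo is modelled on the two rotors of Herzenberg (1958). Replacing a medium by many small, nearly resonant scatterers is a method of wave theory (Foldy, 1945; Ammari and Zhang, 2017), and our convergence proof is of the collectively compact type (Anselone, 1971). A realisability theorem of similar spirit holds in elasticity (Camar-Eddine and Seppecher, 2003).

Section 2 expresses the tensor through an integral equation. Section 3 states the theorem and derives it from three propositions, which are proved in Appendices A–C. Section 4 gives the consequences for generation and proves sharpness. Section 5 sums up.

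## 2. The eddy diffusivity tensor and the response of a medium

A flow $v$ is a real, steady, solenoidal, $2\pi$-periodic field. It is parity-invariant if it is odd, $v(-x)=-v(x)$. Let

$$\mathcal LH=\eta\nabla^2H+\nabla\times(v\times H).$$

We call $v$ *subcritical* if all eigenvalues of $\mathcal L$ on $2\pi$-periodic solenoidal fields of zero mean have negative real parts. For an odd subcritical flow, the problems

$$\mathcal LS_k=-\partial_kv,\qquad \mathcal L\Gamma_{mk}=-2\eta\,\partial_mS_k-e_m\times\big(v\times(S_k+e_k)\big)\tag{1}$$

have unique periodic solutions of zero mean. The eddy diffusivity tensor consists of the nine vectors

$$D_{mk}=\langle v\times\Gamma_{mk}\rangle,$$

where $\langle\cdot\rangle$ is the cell average. We regard $D$ as a point of $\mathbb R^{27}$. This is the normalisation of Andrievsky *et al.* (2015). That of ZPF differs by a term proportional to $\delta_{mk}$, which does not act on solenoidal mean fields.

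The two eddy diffusivities in the direction of a unit vector $n$ are the numbers $-\lambda_2$ determined by

$$\lambda_2h=-\eta h-n\times\sum_{m,k}D_{mk}n_mh_k,\qquad h\cdot n=0.\tag{2}$$

Both equal $\eta_*$ for every $n$ when

$$D_{mk}=(\eta-\eta_*)\,e_m\times e_k.\tag{3}$$

Replacing $(\eta,v,D)$ by $(1,v/\eta,D/\eta)$, we take $\eta=1$ in all proofs.

Let $g_{\lambda,q}$ be the operator that annihilates constants and acts on the Fourier harmonic of wavevector $\kappa\ne0$ as

$$\frac{i(\kappa+q)\times}{\lambda+(\kappa+q)\cdot(\kappa+q)}.$$

A *medium* is a real continuous $3\times3$ matrix field $M(x)$. In a magnetic field $B$ it produces the electromotive force $E=MB$. A flow is the medium $M=v\times$. For an integral operator $g$, consider

$$B=F+gE,\qquad E=MB.\tag{4}$$

The medium is *regular* for $g$ if (4) has a unique bounded solution for every bounded $F$. Its *response matrix* $R$ is defined by $RF=\int E\,dx$ for constant $F$.

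With $g=g_{\lambda,0}$ and $F=0$, equation (4) for a flow is the eigenvalue problem for $\mathcal L$ on fields of zero mean. We therefore call any medium subcritical if it is regular for all $g_{\lambda,0}$ with $\operatorname{Re}\lambda\ge0$.

If $M$ is odd, $q=0$ and $F$ is constant, then $B$ is even by uniqueness. Hence $R(\lambda,0)=0$. For a flow, with $g=g_{0,q}$ and $F=e_k$, expansion of (4) in $q$ gives (1) and $B=e_k+S_k+i\sum_m q_m\Gamma_{mk}+O(|q|^2)$. Thus

$$R(0,q)\,e_k=i(2\pi)^3\sum_mq_mD_{mk}+O(|q|^2).\tag{5}$$

We use (5) to define $D$ for all odd subcritical media.

We shall need several kernels. In free space, with $\lambda=z^2$, the kernel is

$$g^0_z(x)=\Big(\nabla\frac{e^{-z|x|}}{4\pi|x|}\Big)\times\;=-\frac{\theta(z|x|)}{4\pi|x|^3}\;x\times,\qquad\theta(z)=(1+z)e^{-z}.$$

Let $\mathcal S$ be the closed sector $|\arg z|\le\pi/4$, compactified by the point $\infty$, and set $g^0_\infty=0$. For $z\in\mathcal S$ with $s=\operatorname{Re}z>0$ we have $|1+z|^2\le1+2s+2s^2<e^{2s}$. Therefore

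$$|\theta|<1\ \text{ on }\mathcal S\setminus\{0\},\qquad\theta(z)=1-z^2/2+O(z^3).\tag{6}$$

Let $\Omega$ be the torus or a closed cube in $\mathbb R^3$. A family of kernels $g_\omega(x,y)$ on $\Omega$, with $\omega$ in a compact metric space, is *admissible* if it is jointly continuous for $x\ne y$ and

$$g_\omega(x,y)=e^{-iq\cdot(x-y)}g^0_z(x-y)+r_\omega(x,y)\qquad\text{for }|x-y|\le1.\tag{7}$$

Here $r$ is jointly continuous, including on the diagonal. The parameters $q\in\mathbb C^3$ and $z\in\mathcal S\cup\{|z|\le1\}$ depend continuously on $\omega$, and we require $g_\omega=0$ when $z=\infty$.

Such kernels are $O(|x-y|^{-2})$ uniformly. They define compact operators from $L^\infty$ to $C$ that are norm-continuous in $\omega$. Regularity is therefore equivalent to uniqueness in (4). If it holds for all $\omega$, it persists under uniformly small changes of $M$.

For small $q_0$ the *periodic family*

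$$\{g_{z^2,0}:z\in\mathcal S\}\ \cup\ \{g_{0,q}:q\in\mathbb C^3,\ |q|\le q_0\}\tag{8}$$

is admissible, as we now check.

- The first kernel is $\int_0^\infty e^{-\lambda t}\nabla p_t\,dt\,\times$, where $p_t$ is the periodic heat kernel. On $[-\pi,\pi]^3$ the gradients of $p_t$ and of the free heat kernel differ by at most an integrable function of $t$. The remainder is therefore continuous, and it vanishes as $\lambda\to\infty$ by the Riemann–Lebesgue lemma.
- The second kernel is $e^{-iq\cdot x}\nabla G_q\times$, where $-\nabla^2G_q=\delta-(2\pi)^{-3}e^{iq\cdot x}$ in $(-2\pi,2\pi)^3$. Hence $G_q-1/(4\pi|x|)$ is smooth in $x$ and holomorphic in $q$.

A compact family of subcritical media is regular on (8) for some $q_0>0$. By (5) and Cauchy's formula, *uniform approximation of $R(0,q)$ for $|q|\le q_0$ gives approximation of $D$*. In particular, subcriticality is open and $D$ is continuous in the uniform norm.

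## 3. Abundance of flows with a prescribed eddy diffusivity

**Theorem.** *Let $\eta>0$, $D^*\in\mathbb R^{27}$, $1\le p<3$ and $\varepsilon>0$, and let $v_0$ be any smooth parity-invariant flow. There is a subcritical parity-invariant flow $v$, with finitely many Fourier harmonics, such that*

$$D(v)=D^*,\qquad\|v-v_0\|_{L^p}<\varepsilon.$$

*If $v_0\ne0$, one can also require $\langle|v|^2\rangle=\langle|v_0|^2\rangle$.*

The flow $v_0$ may itself be a small-scale dynamo.

We first solve the problem approximately with general media in place of flows (Appendix A).

**Proposition 1.** *Let $c$ range over a compact subset of $\mathbb R^{27}$, and let $\varepsilon>0$. There is a continuous family of smooth, odd, subcritical media $M_c$ with $|D(M_c)-c|<\varepsilon$.*

Next we imitate a medium by many small eddies. An *eddy* is a family $u_\zeta$ of smooth solenoidal fields in $\mathbb R^3$, uniformly bounded and supported in a fixed ball. Either $\zeta$ takes only the value 1, or it takes all small positive values. In the second case the eddy is called *nearly critical*. For the kernel $g^0_z$ we require:

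- **(E1)** If $z\in\mathcal S$ or $|z|^2\le\zeta$, then $u_\zeta$ is regular, and $\int|E|\le C\zeta^{-1}\sup|F|$ in (4).
- **(E2)** The matrix $\zeta R_\zeta(z)$ tends to a real matrix $R^0$ as $z^2/\zeta\to0$ (and $\zeta\to0$, in the nearly critical case).

The *span* of the eddy is the linear span of the matrices $OR^0O^T$, $O\in SO(3)$. The next two statements are proved in Appendices B and C.

**Proposition 2.** *Fix an eddy and an admissible family $g_\omega$. Let media $M_a$ and smooth solenoidal fields $v_a$ depend continuously, in the uniform norm, on a parameter $a$ in a compact metric space. Suppose that $M_a$ is regular for all $\omega$, and that $M_a(x)-v_a(x)\times$ always lies in the span of the eddy.*

*Then for each $\varepsilon>0$ there is a continuous family of smooth solenoidal fields $v'_a$, regular for all $\omega$, whose response matrices are within $\varepsilon$ of those of $M_a$ whenever $|z(\omega)|\le1$. Moreover:*

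- *On a cube, the $v_a$ are assumed to be supported in the interior, and the $v'_a$ are supported there too.*
- *On the torus, $v'_a$ is odd if $v_a$ and $M_a$ are odd.*
- *If the eddy is nearly critical and $p<3$, one can have $\|v'_a-v_a\|_{L^p}<\varepsilon$.*

**Proposition 3.** *There is a nearly critical eddy whose span consists of all real $3\times3$ matrices.*

*Proof of the Theorem.* We may assume $p\ge2$. We may also assume $v_0\neq0$, since a zero flow can be replaced by a small non-zero one. Fix a small $\delta>0$, and let $a=(c,\tau)$ range over the compact convex set

$$|c-D^*|\le1,\qquad|\tau-1|\le\delta.$$

Take $M_c$ from Proposition 1 with error less than $1/2$. Apply Proposition 2 to $M_a=M_c$ and $v_a=\tau v_0$, using the family (8) and the eddy of Proposition 3.

Replace each resulting flow by its Fejér mean of a common high order. This preserves oddness and solenoidality, and the error is uniformly small over the compact family. We obtain a continuous family of odd subcritical trigonometric polynomials $V_a$ with

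$$|D(V_a)-c|\le1,\qquad\|V_a-\tau v_0\|_{L^p}\le\delta,\qquad\Big|\frac{\|V_a\|_{L^2}}{\|v_0\|_{L^2}}-\tau\Big|\le\delta.$$

The continuous map

$$(c,\tau)\mapsto\Big(D^*+c-D(V_a),\ \ 1+\tau-\frac{\|V_a\|_{L^2}}{\|v_0\|_{L^2}}\Big)$$

sends the parameter set into itself. By Brouwer's theorem it has a fixed point. At that point $D(V_a)=D^*$, the energies agree, and $\|V_a-v_0\|_{L^p}\le\delta(1+\|v_0\|_{L^p})$. ∎

## 4. Generation of large-scale magnetic field at small Reynolds number

A negative eddy diffusivity gives true growing modes. Let $v$ be odd and subcritical, let $q$ be real, and let $B$ solve (4) with $g=g_{\lambda,q}$ and $F=h\perp q$. Then $e^{iq\cdot x}B$ is a solenoidal eigenmode exactly when

$$\lambda h=-|q|^2h+i(2\pi)^{-3}\,q\times R(\lambda,q)h.$$

The matrix $R$ is holomorphic near $(0,0)$ and vanishes at $q=0$. Put $q=\epsilon n$ and $\lambda=\epsilon^2\mu$, and divide by $\epsilon^2$. As $\epsilon\to0$ this $2\times2$ system tends to (2), locally uniformly in $\mu$. Rouché's theorem, applied to its determinant, gives eigenvalues $\epsilon^2(\lambda_2+o(1))$.

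Let $\mathcal N_\eta$ be the set of continuous, odd, subcritical flows for which both eddy diffusivities have negative real part in *every* direction. The Theorem with the tensor (3), together with the continuity of $D$, gives the following.

**Corollary 1.** *For every $\eta>0$, the set $\mathcal N_\eta$ is open in the uniform norm and dense in the energy norm among parity-invariant flows. It contains flows with any prescribed positive r.m.s. velocity and any prescribed isotropic eddy diffusivity $\eta_*<0$.*

Now consider random flows $\sum_\kappa a_\kappa\sin(\kappa\cdot x)$, with one wavevector from each non-zero pair $\pm\kappa$. Let the $a_\kappa$ be independent, centred, non-degenerate Gaussian vectors in the planes $\kappa^\perp$, with $\sum\mathbb E|a_\kappa|<\infty$. An exponential spectrum is an example. Normalise each sample to unit r.m.s. velocity.

**Corollary 2.** *For every $\eta>0$ and every non-empty open set $U\subset\mathbb R^{27}$, a sample is subcritical with $D\in U$ with positive probability. In particular, $\mathcal N_\eta$ has positive probability.*

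*Proof.* The Theorem gives a subcritical trigonometric polynomial $v$ of unit r.m.s. velocity with $D(v)\in U$. Every flow uniformly close to $v$ has the required properties after normalisation. Choose a cut-off above the degree of $v$, so high that the tail of the random series is small with positive probability. Independently of the tail, the finitely many remaining coefficients are close to those of $v$ with positive probability. ∎

The same proof applies to arbitrary positive variances, such as those of a hyperbolic spectrum, if the series is truncated at a sufficiently high wavenumber (depending on $\eta$ and $U$).

**Sharpness.** The Theorem fails for $p\ge3$. Multiply the equations (1) by $S_k$ and $\Gamma_{mk}$ respectively, integrate, and use $H^1\subset L^6$. With $\|\cdot\|$ the $L^2$ norm,

$$\|\nabla S_k\|\le C\|v\|_{L^3}\big(1+\|\nabla S_k\|\big),$$

$$\|\nabla\Gamma_{mk}\|\le C\|\nabla S_k\|+C\|v\|_{L^3}\big(1+\|\nabla S_k\|+\|\nabla\Gamma_{mk}\|\big).$$

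For small $\|v\|_{L^3}$ it follows that $|D|\le C\|v\|_{L^3}^2$. Thus all eddy diffusivities have positive real part throughout an $L^3$ ball about zero.

## 5. Conclusion

Three results have been obtained.

First, steadiness, parity invariance and the absence of a small-scale dynamo place no restriction on the magnetic eddy diffusivity tensor. An isotropic negative diffusivity of any size occurs.

Second, the flows realising each tensor are dense in $L^p$ for every $p<3$, and this statement fails for $p\ge3$.

Third, negative eddy diffusivity in all directions has positive probability in non-degenerate Gaussian ensembles at every molecular diffusivity.

The results are qualitative. We estimate neither the number of harmonics nor the probabilities, and we do not derive the percentages found by ZPF. Our flows contain small, intense eddies, each just below its own dynamo threshold, and subcriticality is asserted only at the given $\eta$.

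## Appendix A. Media with a prescribed tensor

### A.1. Point scatterers

Let $\xi_j$ be finitely many distinct points and $a_j$ unit vectors. Let $N$ be a medium supported in a compact set $Z$ that avoids the $\xi_j$. A *point medium* is

$$M=N+\sum_js_j\,a_j\otimes a_j\,\delta_{\xi_j}.$$

For such a medium, (4) is read as a system for $B|_Z$ and the numbers $a_j\cdot B(\xi_j)$. The singular term in (7) is a vector product, so $a_j\cdot g_\omega a_j=a_j\cdot r_\omega a_j$ is continuous on the diagonal. This defines the action of a scatterer on itself. The self-action is zero for $g^0_z$ and for the periodic kernels, which are vector products themselves.

Fix a smooth even function $\varphi$ of integral one, supported in the unit ball. To *smear* $M$ is to replace each $\delta_{\xi_j}$ by $\ell^{-3}\varphi((x-\xi_j)/\ell)$.

**Lemma.** *Let $N$ and the $s_j$ depend continuously on a compact parameter, with $Z$, $\xi_j$ and $a_j$ fixed. If the point media are regular for an admissible family, then so are the smeared media for small $\ell$. The response matrices converge uniformly as $\ell\to0$.*

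*Proof.* For the smeared medium, (4) is equivalent to a closed system for $B|_Z$ and the functions $b_j(y)=a_j\cdot B(\xi_j+\ell y)$, $|y|\le1$. The block acting from $Z$ to $Z$ does not depend on $\ell$. All other blocks have continuous kernels that converge uniformly, so the operator converges in norm, uniformly in the parameters.

The limit operator depends on $b_j$ only through $\int\varphi b_j$, and its values on each ball are constant. The limit system is therefore uniquely solvable exactly when the point system is. The inverses then converge uniformly. ∎

### A.2. Six scatterers that do not interact

On the torus put

$$A=\sum_{j=1}^3e_j\otimes e_j\,(\delta_{e_j}-\delta_{-e_j}),\qquad M=KA+K^{-2}N,$$

where $K$ is large and $N$ is smooth, odd and supported away from the six points $\pm e_j$. The estimates below are uniform for $N$ in a bounded subset of a fixed finite-dimensional space.

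*(i) Subcriticality.* The kernel of $g=g_{\lambda,0}$ is $\nabla G\times$, with $G$ even in each coordinate. The coupling between two scatterers on the axes $k$ and $l$ is $(e_k\times e_l)\cdot\nabla G$, evaluated at their separation.

This coupling is zero if $k=l$. If $k\ne l$, it is a derivative in the third coordinate at a point where that coordinate vanishes, so it is zero again. Thus $AgA=0$ and $(I-KgA)^{-1}=I+KgA$. Equation (4) becomes

$$B=(I+KgA)\big(F+K^{-2}gNB\big).\tag{A.1}$$

The operator acting on $B$ on the right has norm $O(K^{-1})$, uniformly for $\operatorname{Re}\lambda\ge0$. Hence $M$ is subcritical for large $K$, and so is $M^T$.

*(ii) The electromotive force.* From now on $g=g_{0,0}$, and $X_k=gAe_k$. Take $F=e_k$. By (A.1), $B=KX_k+O(1)$ on $Z$, and $e_j\cdot B(\pm e_j)=\delta_{jk}+O(K^{-1})$. Since $B$ is even, $AB=Ay_k$ for a constant vector $y_k=e_k+O(K^{-1})$. Therefore

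$$E_k=KAy_k+K^{-1}NX_k+O(K^{-2}),\tag{A.2}$$

where the remainder is a bounded field supported in $Z$. The electromotive force $\tilde E_l$ for the medium $M^T$ and $F=e_l$ has the same form, with $N^T$ in place of $N$.

*(iii) The tensor.* Differentiate (4) in $q_m$ at $q=0$, pair the result with $\tilde E_l$, and use the symmetry of $g$. By (5), the $l$-th component of $D_{mk}$ satisfies

$$(2\pi)^3D^l_{mk}=\int\tilde E_l\cdot\mathcal K_mE_k.\tag{A.3}$$

Here $\mathcal K_m=-i\,\partial g_{0,q}/\partial q_m$ at $q=0$. It is the antisymmetric operator with multiplier

$$\big(e_m|\kappa|^{-2}-2\kappa_m\kappa|\kappa|^{-4}\big)\times.$$

Each $Ae_k$ is invariant, as a polar vector field, under all three coordinate reflections. A vector product acquires an extra minus sign under a reflection. Hence $\int Ae_l\cdot g_{0,q}Ae_k$ is odd in each of $q_1,q_2,q_3$, and its first derivatives vanish at $q=0$:

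$$\int Ae_l\cdot\mathcal K_mAe_k=0\qquad\text{for all }l,m,k.$$

So the term carrying $K^2$ vanishes exactly when (A.2) is inserted into (A.3). With $Y_{mk}=\mathcal K_mAe_k$, we are left with

$$(2\pi)^3D^l_{mk}=\Lambda_{lmk}(N)+O(K^{-1}),\qquad\Lambda_{lmk}(N)=\int\big(X_l\cdot NY_{mk}-Y_{ml}\cdot NX_k\big).\tag{A.4}$$

### A.3. The map $\Lambda$ is onto $\mathbb R^{27}$

Suppose that $\sum\gamma_{lmk}\Lambda_{lmk}(N)=0$ for all smooth odd $N$ supported away from the six points. Let $\Sigma_k=\pm e_k+2\pi\mathbb Z^3$ and $\Sigma=\bigcup_k\Sigma_k$. Since $X_k$ is even and $Y_{mk}$ is odd, the assumption implies

$$\Phi:=\sum_{l,m,k}\gamma_{lmk}\,(X_l\otimes Y_{mk}-Y_{ml}\otimes X_k)=0\quad\text{on }\mathbb R^3\setminus\Sigma.$$

We show that $\gamma=0$ by examining the singularities. With $U_k=(-\nabla^2)^{-1}(\delta_{e_k}-\delta_{-e_k})$,

$$X_k=\nabla U_k\times e_k,\qquad Y_{mk}=\big(e_mU_k+2\partial_m\nabla(-\nabla^2)^{-1}U_k\big)\times e_k.$$

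These fields are real-analytic outside $\Sigma_k$. Near a source $\xi\in\Sigma_k$ of sign $\pm$, put $y=x-\xi$. Up to analytic terms, $U_k=\pm1/(4\pi|y|)$ and $(-\nabla^2)^{-1}U_k=\mp|y|/(8\pi)$. Consequently, near $\xi$,

$$X_k=\mp\frac{y\times e_k}{4\pi|y|^3}+\text{analytic},\qquad Y_{mk}+y_mX_k\ \text{ is analytic}.\tag{A.5}$$

Fix $j$, and now let $y=x-e_j$ and $W_{mk}=Y_{mk}+y_mX_k$. All the $W_{mk}$ are analytic near $e_j$, and $\Phi$ is unchanged if $Y$ is replaced by $W$. Set

$$P=\sum_{m,k}\gamma_{jmk}W_{mk},\qquad Q=\sum_{l,m}\gamma_{lmj}W_{ml}.$$

By (A.5), the identity $\Phi=0$ reads, near $y=0$,

$$(y\times e_j)\otimes P-Q\otimes(y\times e_j)=|y|^3\,\Psi(y),\qquad\Psi\text{ analytic}.$$

Restrict this to a line through $y=0$, with coordinate $t$. The left side is analytic in $t$. It equals $t^3\Psi$ for $t>0$ and $-t^3\Psi$ for $t<0$, so it vanishes. Applying this zero matrix to the vector $y$ gives $P\cdot y=0$ near $e_j$. By analytic continuation, $P\cdot y=0$ on the whole connected set $\mathbb R^3\setminus\Sigma$.

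Now take $\xi\in\Sigma_k$ such that $b=\xi-e_j$ is not parallel to $e_k$, and put $y'=x-\xi$. By (A.5), near $\xi$,

$$P\cdot y=\mp\Big(\sum_m\gamma_{jmk}b_m\Big)\frac{(y'\times e_k)\cdot b}{4\pi|y'|^3}+O(1).$$

The fraction is unbounded, so $\sum_m\gamma_{jmk}b_m=0$. The available vectors $b$ span $\mathbb R^3$. Hence $\gamma=0$, and $\Lambda$ is onto.

*Proof of Proposition 1.* Choose $N_c$ linear in $c$, with $\Lambda(N_c)=(2\pi)^3c$. Fix $K$ so large that the point media are subcritical and, by (A.4), satisfy $|D-c|<\varepsilon/2$. They are then regular on (8) for some $q_0>0$. Smear them, and apply the Lemma and Cauchy's formula. ∎

## Appendix B. Replacement of a medium by a cloud of eddies

Here we prove Proposition 2. Constants are independent of $a$, $\omega$ and the cell size $d$.

*(i) Construction.* Choose rotated copies $u^1_\zeta,\dots,u^n_\zeta$ of the eddy whose limit matrices $R^1,\dots,R^n$ form a basis of its span. The mirror image $-u^i_\zeta(-x)$ is an eddy with limit matrix $-R^i$. Write

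$$M_a(x)-v_a(x)\times\;=\sum_i\nu_i(a,x)R^i,$$

and fix $C_0\ge1+\sup|\nu_i|$. Choose vectors $b_i\in(-\frac14,\frac14)^3$ such that the $2n$ points $\pm b_i$ are distinct.

Tile $\Omega$ by cubes of side $d$, symmetrically about the origin in the case of the torus. In the cube with centre $x^c$, assign

- to the site $x^c+db_i$, the eddy $u^i_\zeta$ and the weight $C_0+\nu_i(a,x^c)/2$;
- to the site $x^c-db_i$, its mirror image and the weight $C_0-\nu_i(a,x^c)/2$.

Enumerate all sites as $x_j$, with weights $\mu_j$ and eddies $u_j$. At $x_j$ place the flow

$$\ell_j^{-1}u_j\big((x-x_j)/\ell_j\big),\qquad\ell_j^2=\mu_j\,\zeta\,d^3.\tag{B.1}$$

It is supported in a ball $\mathcal B_j$ of radius $O(d^{3/2})$.

The $p$-th power of the $L^p$ norm of the sum of the flows (B.1) is at most $Cd^{-3}(\zeta d^3)^{(3-p)/2}$. In the nearly critical case, choose $\zeta=\zeta(d)\to0$ so fast that this tends to zero. This is where $p<3$ is used.

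Next remove the background near the sites. Put $\rho=d^{5/4}$. Let $\chi$ be a smooth radial cut-off, equal to 1 on the unit ball and to 0 outside radius 2. Define

$$\bar v_a=v_a-\sum_j\nabla\times\Big[\chi\Big(\frac{x-x_j}{\rho}\Big)\int_0^1s\,v_a\big(x_j+s(x-x_j)\big)\times(x-x_j)\,ds\Big].$$

The integral is a vector potential of $v_a$ of size $O(|x-x_j|)$. So $\bar v_a$ is uniformly bounded and vanishes within distance $\rho$ of each site. It differs from $v_a$ on a set of volume $O(\rho^3/d^3)$, which tends to zero.

Let $v'_a$ be the sum of $\bar v_a$ and the flows (B.1). For small $d$ it has the required smoothness, continuity in $a$, support, parity and $L^p$ distance from $v_a$.

*(ii) The incident field.* Let $B$, $E$ solve (4) for $v'_a$, with $F$ constant. Let $\mathcal O$ consist of the balls $\mathcal B_j$ and of all points at distance at least $\rho$ from every site. Define $B^{\rm in}$ on $\mathcal O$ as follows. Outside the balls, $B^{\rm in}=B$. On $\mathcal B_j$,

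$$B^{\rm in}(x)=B(x)-\int_{\mathcal B_j}e^{-iq\cdot(x-y)}g^0_z(x-y)E(y)\,dy.$$

Multiply this relation by $e^{iq\cdot(x-x_j)}$ and rescale by $\ell_j$. It becomes exactly equation (4) for $u_j$ with the kernel $g^0_{\ell_jz}$. For small $d$, either $\ell_jz\in\mathcal S$ or $|\ell_jz|^2\le\zeta$. With $\beta=\sup_{\mathcal O}|B^{\rm in}|$, condition (E1) gives

$$\int_{\mathcal B_j}|E|\le C\ell_j^2\zeta^{-1}\beta\le Cd^3\beta.\tag{B.2}$$

Outside the balls, $|E|\le C\beta$.

*(iii) Compactness.* Consider any sequence of such solutions with $d\to0$, $\beta\le1$ and $F$ bounded. Pass to a subsequence along which $a$, $\omega$ and $F$ converge, and denote the limits by asterisks.

By (B.2), $E$ has mass $O(d^3)$ in each cell. So along a further subsequence it converges weakly, as a measure, to a bounded field $E_*$. The field $B_*=F_*+g_{\omega_*}E_*$ is continuous. We claim that

$$\sup_{\mathcal O}|B^{\rm in}-B_*|\to0.\tag{B.3}$$

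Fix $x\in\mathcal O$. Split the integral defining $B^{\rm in}(x)-F$ by a continuous cut-off at $|x-y|\sim\delta$. The near part has four contributions:

- The background gives $O(\delta)$.
- The ball containing $x$, if there is one, acts only through $r_\omega$ and gives $O(d^3)$.
- The boundedly many other balls in the same or adjacent cells are at distance at least $\rho/2$. They give $O(d^3/\rho^2)=O(d^{1/2})$.
- The remaining balls within range give at most $C\sum d^3|x-x_j|^{-2}=O(\delta+d)$.

The near part of $g_{\omega_*}E_*$ is also $O(\delta)$. The far part has a jointly continuous kernel, so it converges uniformly in $x$. Letting $d\to0$ and then $\delta\to0$ proves (B.3).

*(iv) Identification of the limit.* Suppose that $z(\omega_*)$ is finite. Then $\ell_j^2z^2/\zeta=O(d^3)\to0$. On $\mathcal B_j$ we have $B^{\rm in}=B_*(x_j)+o(1)$, and the phase factors are $1+o(1)$. Conditions (E1) and (E2) therefore give, uniformly in $j$,

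$$\int_{\mathcal B_j}E=\mu_jd^3\big(\pm R^iB_*(x_j)+o(1)\big),$$

where $\pm R^i$ is the limit matrix of $u_j$. The two weights of type $i$ in a cell differ by $\nu_i$. Outside the balls, $E\to v_{a_*}\times B_*$ in $L^1$. Summing over cells against a continuous test function gives $E_*=M_{a_*}B_*$.

Thus $B_*$ solves (4) for the medium $M_{a_*}$. This also holds when $z(\omega_*)=\infty$, since then $g_{\omega_*}=0$ and $B_*=F_*$.

*(v) Conclusion.* For all small $d$ we have $\beta\le C|F|$. Otherwise there would be a sequence with $d\to0$, $\beta=1$ and $F\to0$. Regularity of $M_{a_*}$ would then force $B_*=0$, contradicting (B.3).

Taking $F=0$ gives $\beta=0$, hence $E=0$ and $B=0$. So $v'_a$ is regular.

Taking $F=e_k$, steps (iii) and (iv) show that every sequence with $d\to0$ and $|z|\le1$ has a subsequence along which $\int E\to\int M_{a_*}B_*$. The response of $M_a$ is continuous in $(a,\omega)$, so the response matrices converge uniformly. ∎

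## Appendix C. A nearly critical eddy

Under conjugation by rotations, the $3\times3$ matrices split into three inequivalent irreducible parts: scalar, antisymmetric and traceless symmetric. The span of an eddy therefore contains each part on which $R^0$ has a non-zero projection.

### C.1. A weak eddy

Let $\psi\ne0$ be smooth, radial and compactly supported, and put

$$u=\nabla\times(\psi e_3)+\nabla\times\nabla\times(\psi e_3).$$

For small $s$, the Neumann series shows that $su$ is an eddy with $\zeta=1$. Since $\int u=0$, its limit matrix is $s^2R_2+O(s^3)$, where

$$R_2F=\int u\times(-\nabla^2)^{-1}(F\cdot\nabla)u\,dx=-\frac{2}{(2\pi)^3}\int|\hat\psi|^2\,|\kappa\times e_3|^2\,\frac{\kappa\,(\kappa\cdot F)}{|\kappa|^2}\,d\kappa.$$

Angular integration shows that $R_2$ is a non-zero multiple of $\operatorname{diag}(2,2,1)$. So for small $s\neq0$ the span of this eddy contains all symmetric matrices.

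### C.2. A dynamo of two scatterers

Work in a large cube. Let $e=(e_1+e_2)/\sqrt2$. Besides $g^0_z$, we use the admissible kernel

$$\hat g_z=g^0_z-(4\pi)^{-1}e\otimes e.$$

The constant term is an auxiliary feedback, which keeps (4) solvable at the dynamo threshold.

For a medium regular for $\hat g_z$, denote the map $F\mapsto E$ by $\hat{\mathcal T}$ and the response matrix by $\hat R$. Put

$$f=1-(4\pi)^{-1}e\cdot\hat Re,\qquad w=\hat Re,\qquad w'=\hat R^Te.$$

Equation (4) for $g^0_z$ is equation (4) for $\hat g_z$ with $F$ replaced by $F+(4\pi)^{-1}e\,(e\cdot\int E)$. If $f\ne0$, the medium is therefore regular for $g^0_z$, with

$$E=\hat{\mathcal T}F+\frac{e\cdot\int\hat{\mathcal T}F}{4\pi f}\,\hat{\mathcal T}e,\qquad R=\hat R+\frac{w\otimes w'}{4\pi f}.\tag{C.1}$$

We seek a continuous family of flows, indexed by $|\sigma-1|\le\sigma_0$, with the following properties for some $z_0\le1$:

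- **(a)** The family is regular for $g^0_z$ when $z\in\mathcal S$, $|z|\ge z_0$, and for $\hat g_z$ when $|z|\le z_0$.
- **(b)** The function $f(z,\sigma)$ satisfies $f(0,1-\sigma_0)>0>f(0,1+\sigma_0)$.
- **(c)** $\big|z^{-2}\big(f(z,\sigma)-f(0,\sigma)\big)-\frac12\big|<\frac18$ for $|z|\le z_0$.
- **(d)** At $z=0$, both $w\cdot w'\ne0$ and $w\times w'\ne0$.

For any medium satisfying (a), $f$ is holomorphic in $z$. Also $\partial_zf=0$ at $z=0$, because $\theta'(0)=0$. By the maximum principle, (c) therefore persists under uniformly small changes of $\hat R$. So do (b) and (d).

Start with the point medium

$$4\pi\sigma\,\big(e_1\otimes e_1\,\delta_{e_3}+e_2\otimes e_2\,\delta_0\big).$$

The unknowns are $B_1(e_3)$ and $B_2(0)$. For the kernel $g^0_z$, each acts on the other with coefficient $\sigma\theta(z)$. So the medium is regular unless $\sigma^2\theta^2=1$.

For $\hat g_z$, the matrix of the system has eigenvalue $1-\sigma\theta+\sigma$ on $(1,1)$ and eigenvalue $1+\sigma\theta$ on $(1,-1)$. Hence

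$$\hat Re=\frac{4\pi\sigma\,e}{1+\sigma(1-\theta)},\qquad f=1-\sigma+\frac{\sigma^2z^2}{2}+O(z^3).$$

Choose $z_0$ small, and then $\sigma_0$ small. By (6), properties (a)–(c) hold.

### C.3. Making the response non-symmetric

Add a weak flow $\delta u_0$, supported away from the two points. Properties (a)–(c) persist for small $\delta$.

Set $z=0$. Let $B_F$ denote the solution of (4) for $\hat g_0$ and constant $F$ when $\delta=0$. The unperturbed kernel and medium are symmetric. Differentiating (4) in $\delta$ therefore gives

$$\hat R=\hat R_0+\delta\hat R_1+O(\delta^2),\qquad F'\cdot\hat R_1F=\int B_{F'}\cdot(u_0\times B_F).$$

Here $\hat R_0$ is symmetric, $\hat R_0e=4\pi\sigma e$, and $\hat R_1$ is antisymmetric.

We have $B_{e_3}=e_3$ and $B_e=\sigma b+\text{const}$, where

$$b(x)=2\sqrt2\,\pi\,\big[g^0_0(x-e_3)e_1+g^0_0(x)e_2\big].$$

Take $u_0=\nabla\times\phi$, with $\phi$ smooth and compactly supported away from the two points. Since $\nabla\cdot b=0$,

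$$e_3\cdot\hat R_1e=\sigma\int u_0\cdot(b\times e_3)=\sigma\int\phi\cdot\partial_3b.$$

The field $b$ is analytic off the two points, non-zero and decaying. So $\partial_3b$ does not vanish on any open set, and we can choose $\phi$ to make this integral non-zero. Then $\hat R_1e$ is not parallel to $e$, and

$$w\times w'=8\pi\sigma\delta\,(\hat R_1e)\times e+O(\delta^2),\qquad w\cdot w'=(4\pi\sigma)^2+O(\delta).$$

Thus (d) holds for a small fixed $\delta\neq0$.

### C.4. Passage to a flow, and tuning

Smear the two scatterers, using the Lemma. The resulting medium differs from $\delta u_0\times$ by a symmetric matrix field. So Proposition 2 applies, with the weak eddy of Section C.1 and the kernels listed in (a). It gives a continuous family of smooth, compactly supported flows $u^\sigma$ satisfying (a)–(d). From now on $f$, $w$ and $w'$ refer to this fixed family.

The function $f(0,\sigma)$ is real and continuous. By (b), for each small $\zeta>0$ there is a least $\sigma=\sigma(\zeta)$ with $f(0,\sigma)=\zeta$. This function of $\zeta$ is monotone, so it has a limit $\sigma_*$ as $\zeta\to0$. Put $u_\zeta=u^{\sigma(\zeta)}$.

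If $z\in\mathcal S$ and $|z|\le z_0$, then $\operatorname{Re}z^2\ge0$, and (c) gives

$$|f|\ge\Big|\zeta+\frac{z^2}2\Big|-\frac{|z|^2}8\ge\frac{\zeta+|z|^2/2}{\sqrt2}-\frac{|z|^2}8\ge\frac{\zeta}{\sqrt2}.$$

If $|z|^2\le\zeta\le z_0^2$, then (c) gives $|f|\ge3\zeta/8$.

By (a) and compactness, $\hat{\mathcal T}$ is uniformly bounded for $|z|\le z_0$. So is the map $F\mapsto E$ for the kernel $g^0_z$ with $z\in\mathcal S$, $|z|\ge z_0$. Together with (C.1), these bounds prove (E1).

As $\zeta\to0$ and $z^2/\zeta\to0$, property (c) gives $f/\zeta\to1$. By (C.1), condition (E2) holds with

$$R^0=(4\pi)^{-1}\,w\otimes w'\qquad\text{at }z=0,\ \sigma=\sigma_*.$$

By (d), this matrix has non-zero trace and a non-zero antisymmetric part. Its symmetric part is non-zero and has rank at most two, so it is not scalar. All three irreducible projections are therefore non-zero, which proves Proposition 3. ∎
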